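\documentclass[reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\setenumerate{label={\normalfont (\roman*)},itemsep=0pt}

\newcommand{\cV}{\mathcal{V}}
\newcommand{\dc}[1]{\lceil #1\rceil}
\newcommand{\uc}[1]{\lfloor #1\rfloor}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainresult}{Theorem}
\newtheorem*{introone}{Theorem 1}
\newtheorem*{introtwo}{Theorem 2}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Dominated combs: one path at a time]{Duality theorems for dominated combs:\\ one path at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
B\"urger and Kurkofka characterised the connected graphs with no dominated comb attached to a given vertex set~$U$ in two ways: by a normal tree and by a tree-decomposition.
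We give a short proof of both theorems, with all their additional assertions, from a single construction.
It grows a normal tree by adding, in every remaining component that meets~$U$, one path that ends in~$U$.
The existence of the two structures is derived from the definitions alone.
\end{abstract}

\maketitle

\section{Introduction}

\noindent A \emph{comb} consists of a ray, its \emph{spine}, and infinitely many disjoint, possibly trivial, finite paths that meet the spine exactly in their first vertices.
Their last vertices are its \emph{teeth}.
A comb or a subdivided infinite star is \emph{attached to} a vertex set~$U$ if its teeth or leaves, respectively, lie in~$U$.
A comb in a graph~$G$ is \emph{dominated} if infinitely many of its teeth are leaves of one subdivided star in~$G$, which is then said to \emph{dominate} it.

In their series on stars and combs, B\"urger and Kurkofka~\cite{BK2} found two structures that exist precisely when there is no dominated comb attached to~$U$.
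The first is a normal tree.
Here a rooted tree $T\subseteq G$ is \emph{normal} if no $T$-path in~$G$ joins two vertices that are incomparable in its tree-order.
It contains~$U$ \emph{cofinally} if $U\subseteq V(T)$ and for every $t\in T$ there is a $u\in U$ with $t\le u$.
A ray~$R$ is \emph{dominated} in~$G$ if, for some vertex~$v$, the graph~$G$ contains an infinite $v$--$(R-v)$ fan.

\begin{introone}[B\"urger and Kurkofka]
For a connected graph $G$ and a set $U\subseteq V(G)$, exactly one of the following holds:
\begin{enumerate}
\item some dominated comb in $G$ is attached to $U$;
\item $U$ lies in a normal tree $T\subseteq G$ no ray of which is dominated in $G$.
\end{enumerate}
In case \emph{(ii)} one can also require that $T$ contains $U$ cofinally and that $N(C)$ is finite for all components $C$ of $G-T$.
\end{introone}

The second structure is a tree-decomposition; Section~\ref{sec:td} explains the terms used to describe it.

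\begin{introtwo}[B\"urger and Kurkofka]
For a connected graph $G$ and a set $U\subseteq V(G)$, exactly one of the following holds:
\begin{enumerate}
\item some dominated comb in $G$ is attached to $U$;
\item there is a rooted tree-decomposition of $G$
\begin{itemize}
\item[--] whose parts have finite intersection with $U$,
\item[--] whose infinite parts occur only at leaves,
\item[--] whose separators are connected and essentially disjoint, and
\item[--] which displays the set of ends in the closure of $U$.
\end{itemize}
\end{enumerate}
\end{introtwo}

The proof of Theorem~1 in~\cite{BK2} enlarges~$U$ by a maximal family of disjoint rays, splits the enlarged set into dispersed sets, and applies Jung's theorem~\cite{Jung}.
It then shows that the components outside the resulting tree have finite neighbourhoods, prunes the tree, and shows this again.
Along the way it uses three lemmas on trees and ends from~\cite{BK1}.
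Theorem~2 takes a further recursion, which establishes a special case of Carmesin's theorem~\cite{Carmesin} on displaying the undominated ends, and a refinement of the decomposition so obtained.
Pitz~\cite{PitzTD} has since given a short proof of Carmesin's theorem, and Koloschin, Krill and Pitz~\cite[Theorem~10.2]{KKP} have localised it to the closure of a vertex set.
These results rest on the existence of so-called envelopes, and they do not assert the finiteness conditions of Theorem~2.

The argument closest to ours is Pitz's greedy algorithm for normal trees~\cite{PitzUnified}, with its local variant in~\cite[Section~5]{PitzQuick}.
From it we take the plan of growing a normal tree in $\omega$ rounds, entering only components that meet~$U$, so that a vertex which stays adjacent to a nested sequence of components forces domination.
The algorithm of~\cite{PitzUnified} adds a finite tree in each component~$D$, covering a target vertex and a neighbour of every vertex in~$N(D)$.
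It could be adapted to Theorem~1, but its output would again have to be pruned and re-examined.

Our simplification is that only the \emph{lowest} vertex of~$N(D)$ matters, and that a \emph{single path ending in~$U$} deals with it (Lemma~\ref{lem:path}).
Cofinality then holds throughout, so $U$ is not enlarged and the tree is not pruned.
If the lowest neighbour fails to move up, the chosen paths themselves form a comb and a star dominating it (Lemma~\ref{lem:escape}).
Theorem~2 needs no second construction of separations: the finite parts we use are paths of the normal tree.
The only result we quote is the star-comb lemma, and only to see that (i) and (ii) of Theorem~1 exclude each other.

Section~\ref{sec:nt} contains the construction and the proof of Theorem~1, and Section~\ref{sec:td} the proof of Theorem~2.
Our notation follows~\cite{Diestel}; in particular, $\dc{t}$ and $\uc{t}$ are the down-closure and the up-closure of a vertex~$t$ in a rooted tree.
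If $U=\emptyset$, then (i) fails in both theorems, and (ii) is witnessed by the empty tree and by a decomposition with the two parts $\{r\}$ and~$V(G)$, rooted at the former.
So from now on $G$ is a connected graph and $\emptyset\neq U\subseteq V(G)$.

\section{Dominated combs and the normal tree}\label{sec:nt}

\noindent The goal of this section is the first of the two theorems:

\begin{mainresult}\label{thm:nt}
For a connected graph $G$ and a set $U\subseteq V(G)$, exactly one of the following holds:
\begin{enumerate}
\item some dominated comb in $G$ is attached to $U$;
\item $U$ lies in a normal tree $T\subseteq G$ no ray of which is dominated in $G$.
\end{enumerate}
In case \emph{(ii)} one can also require that $T$ contains $U$ cofinally and that $N(C)$ is finite for all components $C$ of $G-T$.
\end{mainresult}

We prepare its proof with three lemmas and a construction.
The first lemma is standard, and the second chooses our paths.

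\begin{lemma}[{Star-comb lemma \cite[Lemma~8.2.2]{Diestel}}]\label{lem:sc}
For every infinite set $Z$ of its vertices, a connected graph contains a comb or a subdivided infinite star attached to~$Z$.
\end{lemma}

\begin{lemma}\label{lem:path}
Let $D$ be a connected graph that meets $U$, and let $a,b\in V(D)$.
Then, for some $u\in U$, there are an $a$--$u$ path $P$ and a $b$--$u$ path $Q$ in $D$ such that no component of $D-P$ meets both $Q$ and $U$.
\end{lemma}

\begin{proof}
Let $W$ be a path in $D$ from $a$ to $b$.
Among the $W$--$U$ paths in $D$, trivial ones included, choose $L$ with its first vertex $w$ as late on $W$ as possible.
Put $P:=aWwL$ and $Q:=bWwL$.
As $Q-P\subseteq W$, a component of $D-P$ meeting $Q$ and $U$ would contain a $W$--$U$ path.
This path would start later than~$w$.
\end{proof}

In the construction we attach each new path at the highest neighbour of its component, which is the usual way to preserve normality (cf.~\cite[Proposition~1.5.6]{Diestel}).

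\begin{construction}\label{con}
Pick $r\in U$.
We define normal trees $T_0\subseteq T_1\subseteq\cdots$ with root $r$ such that the components of each $G-T_n$ have finite neighbourhoods.
All these components are called \emph{pieces}, and a piece is \emph{active} if it meets~$U$.

Let $T_0$ consist of $r$, and suppose that $T_n$ is given.
For every component $D$ of $G-T_n$, the finite non-empty set $N(D)$ is a chain in $T_n$, by normality.
Let $s_D$ be its least and $t_D$ its greatest element, and put
\[
S_D:=V(s_DT_nt_D)\supseteq N(D).
\]
If $D$ is active, apply Lemma~\ref{lem:path} to a neighbour $a_D\in D$ of $t_D$ and a neighbour $b_D\in D$ of $s_D$, obtaining $u_D$, $P_D$ and $Q_D$.
Form $T_{n+1}$ by adding to $T_n$ the edge $t_Da_D$ and the path $P_D$, for all these active~$D$.

A $T_{n+1}$-path either is a $T_n$-path or has an endvertex on some $P_D$.
In the latter case both its endvertices lie in the chain $N(D)\cup V(P_D)$.
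Hence $T_{n+1}$ is normal.
Inactive components of $G-T_n$ remain components of $G-T_{n+1}$, while each active component $D$ is replaced with the components $D'$ of $D-P_D$, its \emph{children}.
These satisfy
\begin{equation}\label{eq:child}
N(D')\subseteq N(D)\cup V(P_D)\qquad\text{and}\qquad t_{D'}\in P_D,
\end{equation}
the latter since $D$ is connected and $P_D$ lies above $N(D)$.
In particular $N(D')$ is finite, which completes the step.

Let $T:=\bigcup_n T_n$.
This tree is normal, as every $T$-path is a $T_n$-path for some~$n$.
It avoids all inactive pieces.
And $U\cap V(T)$ is cofinal in $T$, because $r\in U$ and every $P_D$ ends in~$U$.
\end{construction}

A \emph{branch} is an infinite sequence $D_0,D_1,\ldots$ in which $D_0$ is a component of $G-r$ and each $D_{n+1}$ is a child of~$D_n$.
All its terms are active.
Since the paths $P_D$ are finite, a ray with a tail in an active piece has a tail in exactly one of its children. Thus:
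\begin{equation}\label{eq:rays}
\parbox{0.84\textwidth}{\emph{Every ray of $G$ has a tail either in an inactive piece or in each term of a unique branch.}}
\end{equation}

Given a branch, we abbreviate the index $D_n$ to~$n$.
By~\eqref{eq:child},
\[
a_0P_0t_1\,a_1P_1t_2\,a_2P_2t_3\ldots
\]
is a ray, and it has a tail in every~$D_n$.
Together with the paths $t_{n+1}P_nu_n$ it forms a comb with teeth $u_0,u_1,\ldots\in U$, the \emph{comb of the branch}.

\begin{lemma}\label{lem:escape}
Suppose that no dominated comb in $G$ is attached to $U$, and let $D_0,D_1,\ldots$ be a branch.
Then every finite set $X\subseteq V(G)$ avoids $S_n\cup V(D_n)$ for all large~$n$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:path}, the path $Q_n\subseteq D_n$ avoids the active child $D_{n+1}$, so the $Q_n$ are disjoint.
If infinitely many of the $s_n$ were equal, the corresponding paths $s_nb_nQ_nu_n$ would form a subdivided star dominating the comb of the branch.
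So each vertex occurs only finitely often in $s_0,s_1,\ldots$\,.
Since $x\in S_n$ puts $s_n$ in the finite set $\dc{x}$, each vertex $x$ lies in only finitely many~$S_n$.

We may assume that $X$ is connected and contains~$r$.
For large $n$ it avoids $S_n\supseteq N(D_n)$, and then it avoids $D_n$ because $r\notin D_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nt}]
Suppose first that (i) holds and that $T$ is any normal tree containing~$U$. We find a dominated ray in~$T$.
Take a comb $K$ attached to $U$ and a star with centre $v$ dominating it, and let $Z$ be the infinite set of teeth of $K$ that are leaves of this star.
Apply Lemma~\ref{lem:sc} to $Z$ in~$T$.

Assume that this returns a star, with centre $t$ say.
Then $Z$ meets $\uc{t'}$ for infinitely many upper neighbours $t'$ of~$t$.
By normality, every edge of $T$ and every $T$-path from $\uc{t'}$ to the rest of $T$ ends in $\dc{t}$, so the sets $\uc{t'}$ lie in distinct components of $G-\dc{t}$.
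This is impossible, as one component of $K-\dc{t}$ contains all but finitely many teeth of~$K$.

Hence $T$ contains a comb attached to $Z$; call its spine~$R$.
Given a finite set $X\subseteq V(G-v)$, this comb has a tooth whose path to $R$ avoids $X\cup\{v\}$ and whose path to $v$ in the star avoids~$X$.
So there is a $v$--$(R-v)$ path avoiding~$X$.
Choosing such paths successively gives an infinite $v$--$(R-v)$ fan.
Thus (ii) fails.

Now suppose that (i) fails, and let $T$ be the normal tree of Construction~\ref{con}.
Let $C$ be a component of $G-T$, and let $D_n$ be the component of $G-T_n$ that includes it.
By Lemma~\ref{lem:escape} the $D_n$ do not form a branch, so one of them is inactive.
That piece avoids $T$ and therefore equals~$C$.
Hence $N(C)$ is finite and $C$ avoids~$U$.
It follows that $T$ contains $U$, and it does so cofinally.

Finally, consider a ray $R\subseteq T$ and a vertex $v\in G$.
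As $T$ avoids the inactive pieces, \eqref{eq:rays} and Lemma~\ref{lem:escape} yield a piece $D$ that contains a tail of $R$ and satisfies $v\notin N(D)\cup V(D)$.
Every path from $v$ to this tail meets the finite set $N(D)$, so there is no infinite $v$--$(R-v)$ fan.
\end{proof}

\begin{example}
Arbitrary paths to $U$ would not do in Construction~\ref{con}.
Let $G$ be the ladder with sides $x_0x_1\ldots$ and $y_0y_1\ldots$ and rungs $x_iy_i$, and let $U=\{x_0,x_1,\ldots\}$.
Adding the $x_i$ one by one leaves a component with infinite neighbourhood.
By contrast, for $D=G-\{x_0,x_1\}$ and $W=x_2y_2y_1y_0$, the proof of Lemma~\ref{lem:path} selects a path such as $x_2y_2y_3x_3$.
Once this is added, no remaining active piece is adjacent to~$x_0$.
\end{example}

\section{Dominated combs and the tree-decomposition}\label{sec:td}

\noindent We now show that the pieces of Construction~\ref{con} form the decomposition tree required for Theorem~\ref{thm:td}.
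The following definitions are those of~\cite{BK1,BK2}.

An end of $G$ is \emph{in the closure of} $U$ if it contains the spine of a comb attached to~$U$.
Let $(\Delta,\cV)$ be a rooted tree-decomposition of $G$ with parts~$V_x$.
The \emph{separator}, or adhesion set, of an edge $xy\in\Delta$ is $V_x\cap V_y$.
It separates the two \emph{sides} of this edge, the unions of the parts over the two components of $\Delta-xy$.
The separators are \emph{essentially disjoint} if some set $F\subseteq E(\Delta)$ contains infinitely many edges of every ray of $\Delta$, and any two edges in $F$ of which one lies above the other have disjoint separators.

If all separators are finite, then each end $\omega$ of $G$ orients every edge of $\Delta$ towards the side in which the rays of $\omega$ have tails.
These orientations point to a node or an end $\tau(\omega)$ of~$\Delta$.
Such a decomposition \emph{displays} a set $\Psi$ of ends of $G$ if $\tau$ maps $\Psi$ bijectively onto the set of ends of $\Delta$ and sends all other ends to nodes.

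\begin{mainresult}\label{thm:td}
For a connected graph $G$ and a set $U\subseteq V(G)$, exactly one of the following holds:
\begin{enumerate}
\item some dominated comb in $G$ is attached to $U$;
\item there is a rooted tree-decomposition of $G$
\begin{itemize}
\item[--] whose parts have finite intersection with $U$,
\item[--] whose infinite parts occur only at leaves,
\item[--] whose separators are connected and essentially disjoint, and
\item[--] which displays the set of ends in the closure of $U$.
\end{itemize}
\end{enumerate}
\end{mainresult}

\begin{proof}
Suppose first that $(\Delta,\cV)$ is as in (ii) and that a star with centre $v$ dominates a comb attached to~$U$.
Then $\tau$ sends the end of the comb's spine to an end of~$\Delta$; consider the rooted ray in that end.
Every sufficiently late edge of this ray has $v$ on its lower side and all but finitely many teeth on its upper side.
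Its finite separator thus meets infinitely many paths of the star, and so it contains~$v$.
Hence the separators are not essentially disjoint, a contradiction.

Now suppose that (i) fails, and carry out Construction~\ref{con}.
Regard $G$ as one more active piece, with $S_G:=\emptyset$ and $P_G:=T_0$, whose children are the components of $G-r$.
Let $\Delta$ be the tree on the pieces, rooted at $G$, in which each piece is joined to its children.
Its rooted rays are the branches, preceded by~$G$.
Put
\[
V_D:=\begin{cases}
S_D\cup V(P_D)&\text{if $D$ is active,}\\
S_D\cup V(D)&\text{otherwise.}
\end{cases}
\]
For active $D$, the set $V_D$ is the vertex set of a path in~$T$.
By~\eqref{eq:child} it includes $N(D')$, and hence $S_{D'}$, for every child $D'$ of~$D$.
As it avoids $D'$, we have
\begin{equation}\label{eq:sep}
V_D\cap V_{D'}=S_{D'}.
\end{equation}

\emph{This is a tree-decomposition.}
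We saw in the proof of Theorem~\ref{thm:nt} that the components of $G-T$ are inactive pieces.
So every vertex $v$ lies in $V_D\setminus S_D$ for exactly one piece $D=D(v)$, the smallest piece containing~$v$.
If $v$ lies in the part of any other node, then by~\eqref{eq:sep} it also lies in the part of that node's parent.
Hence the nodes whose parts contain $v$ form a subtree.
Next, let $vw$ be an edge of~$G$.
If $D(v)=D(w)$, then $v,w\in V_{D(w)}$.
Otherwise we may assume that $D(v)\not\subseteq D(w)$.
Then $v\notin D(w)$, so $v\in N(D(w))$, and again $v,w\in V_{D(w)}$.

\emph{The parts.}
The parts at active pieces are finite.
An inactive piece $D$ is a leaf of $\Delta$, and $V_D\cap U$ is a subset of the finite set~$S_D$.

\emph{The separators.}
By~\eqref{eq:sep} they are finite and connected.
Going up $\Delta$ level by level, put an edge in $F$ if its separator avoids those of all the edges of $F$ below it.
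If some rooted ray had only finitely many edges in $F$, then Lemma~\ref{lem:escape}, applied to the union of their separators, would put all its late edges in~$F$, which is absurd.
So $F$ witnesses that the separators are essentially disjoint.

\emph{The ends.}
The upper side of the edge between a piece $D$ and its parent is $S_D\cup V(D)$.
So an end $\omega$ of $G$ orients this edge towards $D$ if and only if its rays have tails in~$D$.
By~\eqref{eq:rays}, then, $\tau(\omega)$ is an inactive piece or an end of~$\Delta$.
In the first case $\omega$ is not in the closure of $U$, since an inactive piece avoids $U$ and has finite neighbourhood.
It remains to show, for each branch $D_0,D_1,\ldots$, that the rays with tails in all the $D_n$ form a single end, and that this end is in the closure of~$U$.
Any two such rays are equivalent, because by Lemma~\ref{lem:escape} every finite vertex set avoids one of the connected graphs~$D_n$.
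And one such ray is the spine of the comb of the branch, which is attached to~$U$.
\end{proof}

\end{document}
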